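# Doppler-independent parametric up-conversion driven by velocity insensitive two-photon coherence in Rb vapour

Claude

*Autonomous unpublished manuscript*

We show theoretically that a counter-propagating beam at 776 nm can remove the Doppler suppression of 780 nm to 420 nm conversion in Rb vapour seeded at 5.23 μm. With co-propagating beams and a weak 780 nm input, the contributions of different velocity groups cancel. The photon conversion efficiency then vanishes with increasing Doppler width, whatever the detunings and atom number density. The backward beam excites a velocity insensitive coherence that lifts this cancellation without population inversion. The efficiency, obtained in closed form, becomes independent of the Doppler width, and tends to 77% at 6% back-reflection when the Rabi frequencies greatly exceed the natural linewidths. With the actual Rb linewidths and thermal velocities, we estimate a more than 10⁴-fold enhancement at 0.5 W/cm² and a single-pass efficiency of 17% at 200 W/cm².

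## 1. INTRODUCTION

Rb vapour driven at 780 and 776 nm emits coherent blue light (CBL) at 420 nm, together with mid-IR radiation at 5.23 μm, through four-wave mixing (FWM) [1-3]. The best cw single-pass result known to us is 1.1 mW of CBL from 25 mW at 780 nm, or 2.4% of the incident photons [3]. The process has since been transferred to cavities [4, 5] and chip-scale cells [6]. Much higher photon efficiencies have been reached for weak signals on other Rb transitions, but with laser-cooled atoms [7, 8].

Akulshin, Budker and McLean [9] found that seeding at 5.23 μm increases the CBL about six-fold, and that light reflected from a cell window also enhances it. They traced the latter effect to velocity insensitive two-photon excitation, which raises the 5D population at least three-fold and feeds amplified spontaneous emission (ASE) [10]. In that explanation the reflected light acts only through populations, since it is not phase matched for forward FWM.

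However, an atom can absorb a backward photon and return it to the same beam without affecting phase matching. Such processes matter because the polarizations of different velocity groups interfere. This interference is known to depend on saturation and dressing fields [11, 12], and it shapes CBL spectra [13]. Doppler shifts can also be compensated by light shifts [14], which Popov and Bayev proposed as a way of enhancing FWM [15]. These works are the closest to ours. The effect described here does not rely on compensation. It uses a residual Doppler shift of reversed sign, which is known to favour transparency in three-level cascades [16]. We find that this sign reversal turns a vanishing parametric coupling into one comparable to the linear absorption.

First, we derive upper bounds on seeded conversion with co-propagating beams. Next, we solve the problem with the backward beam and a strong seed, and show that these bounds are exceeded by a factor that grows without limit with the Doppler width. Finally, we evaluate the solution for Rb. The work is analytical; no measurements or simulations are reported.

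## 2. OPTICAL SCHEME AND MODEL

Four plane waves travel along $+z$ through a cell of length $L$. Their wavelengths are 780 nm, 776 nm, 5.23 μm and 420 nm, their vacuum wave numbers are $k_1,\dots,k_4$, and their Rabi frequencies are $\Omega_1,\Omega_+,\Lambda,\Omega_4$. We write $K=k_1+k_2=k_3+k_4$.

A backward 776 nm wave has Rabi frequency $\Omega_-=\sqrt R\,\Omega_+$. Its frequency is higher than that of the forward wave by $\omega_s$, so $\omega_s=0$ describes a dichroic mirror of reflectivity $R$.

All fields are $\sigma^+$ polarized, and the $^{85}$Rb atoms are optically pumped to $5S_{1/2}(F=3,m=3)$. The only other states coupled are then $5P_{3/2}(4,4)$, $5D_{5/2}(5,5)$ and $6P_{3/2}(4,4)$.

The 780 and 420 nm fields are treated to first order, and the other fields to all orders. To this order the atoms stay in the ground state, so there is no ASE and the strong fields propagate freely. The unknowns are the coherences $p,d,b$ between the ground state and the 5P, 5D and 6P states. They have decay rates $\gamma_p,\gamma_d,\gamma_b$, of which $\gamma_d$ is the smallest. The corresponding one-, two- and three-photon detunings of the forward waves are $\Delta_p,\Delta_d,\Delta_b$.

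As usual for a standing wave [17], we expand the coherences in harmonics $\exp[in(2k_2z+\omega_st)]$. For atoms of velocity $v$, with $\nu=2k_2v+\omega_s$, the steady-state Bloch equations are

$$
\begin{aligned}
[\gamma_p+i(k_1v-\Delta_p+n\nu)]\,p_n+\tfrac i2(\Omega_+d_n+\Omega_-d_{n-1})&=-\tfrac i2\Omega_1\delta_{n0},\\
[\gamma_d+i(Kv-\Delta_d+n\nu)]\,d_n+\tfrac i2(\Omega_+p_n+\Omega_-p_{n+1}+\Lambda b_n)&=0,\\
[\gamma_b+i(k_4v-\Delta_b+n\nu)]\,b_n+\tfrac i2\Lambda d_n&=-\tfrac i2\Omega_4\delta_{n0}.
\end{aligned}\tag{1}
$$

The matrix $M(v)$ of this system is the diagonal decay matrix plus $i$ times a real symmetric matrix. Its inverse $G$ is therefore symmetric, has a positive Hermitian part, and satisfies $\|G\|\le1/\gamma_d$. The indices 1 and 4 will denote the components $p_0$ and $b_0$, with unit vectors $\mathbf e_1$ and $\mathbf e_4$. Only these components radiate, since the other harmonics are mismatched by at least $2(k_2-k_1)\approx900$ cm⁻¹.

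Let $N$ be the atom number density, $u$ the most probable speed, and $\wp_1,\wp_4$ the dipole moments at 780 and 420 nm. Maxwell's equations give $d\Omega_1/dz=-iNk_1\wp_1^2\,\overline{p_0}/\varepsilon_0\hbar$, where the bar denotes the thermal mean, and similarly for $\Omega_4$. For the photon flux amplitudes $a_j\propto\Omega_j/(\wp_j\sqrt{k_j})$ this becomes

$$
\frac{da_j}{dz}=-\frac12\sum_{l=1,4}\sqrt{\alpha_j\alpha_l}\,S_{jl}\,a_l,\qquad S_{jl}=\sqrt{k_jk_l}\,\langle G_{jl}\rangle,\qquad \langle F\rangle\equiv\frac1\pi\int e^{-v^2/u^2}F\,dv .\tag{2}
$$

Here $\alpha_j=\sqrt\pi N\wp_j^2/\varepsilon_0\hbar u$ are the peak Doppler-broadened absorption coefficients. We take $a_1(0)=1$ and $a_4(0)=0$, so the photon conversion efficiency is $\eta=|a_4(L)|^2$. Because the Hermitian part of $S$ is positive, $|a_1|^2+|a_4|^2$ cannot increase with $z$.

For Rb, $(k_2,k_3,k_4)/k_1=(1.0055,\,0.1491,\,1.8564)$ and $(\gamma_p,\gamma_d,\gamma_b)/2\pi=(3.03,\,0.33,\,0.71)$ MHz. We use reduced dipole moments of 5.98, 2.0, 24.5 and 0.523 a.u. for the four transitions [18, 19], which give $\sqrt{\alpha_1/\alpha_4}=11.43$.

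## 3. RESULTS AND DISCUSSION

### A. Seeding without the backward beam

We begin with $R=0$, and introduce the velocities

$$
g_p=\frac{\gamma_p}{k_1},\quad g_d=\frac{\gamma_d}{K},\quad g_b=\frac{\gamma_b}{k_4},\quad y_2=\frac{\Omega_+}{2\sqrt{k_1K}},\quad y_3=\frac{\Lambda}{2\sqrt{Kk_4}} .
$$

Three bounds hold. For any detunings,

$$
\eta\le(\kappa_0L)^2,\qquad \kappa_0=\frac{\sqrt{\alpha_1\alpha_4}}{2}\,\frac{y_2}{u}\,\min\!\left(\frac{y_3}{u},\frac2{\sqrt\pi}\right).\tag{3}
$$

For a resonant input, $\Delta_p=0$,

$$
\eta\le\frac{\kappa_0^2}{(A_0-\kappa_0^2L)^2},\qquad A_0=\frac{\alpha_1}{2}\left(1-\frac{2g_p}{\sqrt\pi u}-\frac{y_2^2}{u^2}\right),\tag{4}
$$

provided $A_0>\kappa_0^2L$. Finally, if $u^2\ge2\max(y_2^2g_p,\,y_3^2g_b)/g_d$, then for any detunings, density and cell length,

$$
\eta\le\frac{e}{32}\,\frac{\Omega_+^2\Lambda^2}{(Ku)^2\gamma_p\gamma_b}.\tag{5}
$$

Thus $\eta$ falls at least as fast as $u^{-4}$ at fixed optical depth, and as $u^{-2}$ even if the optical depth is unrestricted. The derivations are unchanged if an arbitrary phase mismatch is added to Eq. (2).

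To obtain Eq. (3), note that only $n=0$ remains in Eq. (1). Dividing the rows and columns of $M$ by $\sqrt{k_1},\sqrt K,\sqrt{k_4}$ gives a tridiagonal matrix $M_0+iv$, with off-diagonal elements $iy_2$ and $iy_3$. Writing its inverse as a Laplace integral and averaging over $v$, we get

$$
S_{jl}=\frac{u}{\sqrt\pi}\int_0^\infty e^{-u^2\ell^2/4}\,\big[e^{-M_0\ell}\big]_{jl}\,d\ell .\tag{6}
$$

Let $(U_p,U_d,U_b)$ be the first column of $e^{-M_0\ell}$. The evolution in $\ell$ is dissipative, so $|U_p|\le1$. The pair $(U_d,U_b)$ is itself dissipative and is driven by $y_2U_p$. Hence $|U_d|,|U_b|\le y_2\ell$, and in turn $|U_b|\le y_2y_3\ell^2/2$.

The weight in Eq. (6) maps $1$, $\ell$ and $\ell^2/2$ to $1$, $2/(\sqrt\pi u)$ and $1/u^2$, respectively. It follows that $\frac12\sqrt{\alpha_1\alpha_4}|S_{41}|\le\kappa_0$. Then $|a_4|\le\kappa_0\int|a_1|dz\le\kappa_0L$, which is Eq. (3).

For $\Delta_p=0$ we also have $|U_p-1|\le g_p\ell+y_2^2\ell^2/2$, so $\frac12\alpha_1\mathrm{Re}\,S_{11}\ge A_0$. Therefore $|a_1|\le e^{-A_0z}+(\kappa_0/A_0)\max|a_4|$. Inserting this in $\max|a_4|\le\kappa_0\int|a_1|dz$ gives Eq. (4).

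For Eq. (5), denote the diagonal elements of $M_0+iv$ by $Z_p,Z_d,Z_b$. Then

$$
S_{41}=-\left\langle\frac{y_2y_3}{Z_pZ_b\,(Z_d+y_2^2/Z_p+y_3^2/Z_b)}\right\rangle .
$$

There are no poles in the lower half of the $v$ plane, so we may shift $v\to v-iu_0$ with $u_0=u/\sqrt2$. This adds $u_0$ to each $Z$ and multiplies the modulus of the Gaussian by $\sqrt e$. The bracket in the denominator then has real part at least $u_0$. With $J_{p,b}=\langle|Z_{p,b}+u_0|^{-2}\rangle$, the Cauchy-Schwarz inequality gives

$$
|S_{41}|^2\le e\,y_2^2y_3^2J_pJ_b/u_0^2 .
$$

Next, let $(M_0+iv)c=f$ with $f=(f_1,0,f_4)$. Then $\mathrm{Re}\,f^\dagger c=\sum g_j|c_j|^2$. The first row of the equation gives

$$
|f_1|^2\le(|Z_p|^2/g_p+y_2^2/g_d)(g_p|c_p|^2+g_d|c_d|^2).
$$

The condition on $u$ now implies $\mathrm{Re}\,f^\dagger Sf\ge g_pJ_p|f_1|^2$, and the third row likewise implies $\mathrm{Re}\,S_{44}\ge g_bJ_b$. Since the total flux lost cannot exceed unity, $\int|a_1|^2dz\le1/(\alpha_1g_pJ_p)$. Also,

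$$
\frac{d|a_4|^2}{dz}\le\sqrt{\alpha_1\alpha_4}\,|S_{41}||a_1||a_4|-\alpha_4g_bJ_b|a_4|^2\le\frac{\alpha_1|S_{41}|^2}{4g_bJ_b}|a_1|^2 .
$$

Integration yields $\eta\le|S_{41}|^2/(4g_pg_bJ_pJ_b)$, and Eq. (5) follows.

The suppression arises because all three coherences have Doppler shifts of the same sign, which puts all poles on one side of the velocity axis. The backward beam changes this.

### B. Velocity selective and velocity insensitive coherences

We choose a velocity $v_0$ and tune the fields so that

$$
\Delta_p=k_1v_0,\quad \Delta_d=Kv_0-\tfrac\Lambda2,\quad \Delta_b=k_4v_0-\tfrac\Lambda2,\quad 2k_2v_0+\omega_s=\Lambda .\tag{7}
$$

For atoms at $v_0$ the seed is resonant and splits the 5D level into an Autler-Townes doublet. The forward 776 nm beam excites the lower component, and the backward beam excites the upper one. With a simple mirror, the Doppler effect itself supplies the required frequency difference.

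At $v=v_0$ the amplitudes $p_n$ and $(d_n-b_n)/\sqrt2$ are detuned by $n\Lambda$, and $(d_n+b_n)/\sqrt2$ by $(n+1)\Lambda$. Exactly three amplitudes are resonant: $p_0$, $X=(d_0-b_0)/\sqrt2$ and $Y=(d_{-1}+b_{-1})/\sqrt2$. Projecting Eq. (1) onto them, with $\xi=v-v_0$ and $\bar\gamma=(\gamma_d+\gamma_b)/2$, gives

$$
\begin{aligned}
(\gamma_p+ik_1\xi)\,p_0+i(\Omega_+X+\Omega_-Y)/\sqrt8&=-i\Omega_1/2,\\
(\bar\gamma+i\bar k\xi)\,X+i\Omega_+p_0/\sqrt8&=i\Omega_4/\sqrt8,\\
(\bar\gamma-iq\xi)\,Y+i\Omega_-p_0/\sqrt8&=0,
\end{aligned}\tag{8}
$$

where $\bar k=K-k_3/2=1.931k_1$ and $q=k_2-k_1+k_3/2=0.080k_1$.

The velocity selective coherence $X$ is phase matched and radiates the CBL. The velocity insensitive coherence $Y$ does not radiate. Its Doppler shift is 24 times smaller than that of $X$, has the opposite sign, and comes mostly from the momentum of the seed photon.

We define $s=i\xi$, $g_+=\bar\gamma/\bar k$, $g_-=\bar\gamma/q$, $w=k_4/2\bar k=0.481$, and

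$$
y_+^2=\frac{\Omega_+^2}{8k_1\bar k},\qquad y_-^2=\frac{\Omega_-^2}{8k_1q},\qquad h(s)=s+g_p+\frac{y_+^2}{s+g_+}-\frac{y_-^2}{s-g_-}.
$$

Solving Eq. (8) then gives

$$
S_{11}=\Big\langle\frac1h\Big\rangle,\qquad S_{41}=\Big\langle\frac{i\sqrt w\,y_+}{(s+g_+)h}\Big\rangle,\qquad S_{44}=S^0_{44}-\Big\langle\frac{w\,y_+^2}{(s+g_+)^2h}\Big\rangle,\tag{9}
$$

where the superscript 0 refers to the vapour without 776 nm light.

Other harmonics come into resonance at other velocities, so the projection needs justification. We now show that the error in Eq. (9) tends to zero as $\Lambda\to\infty$ at fixed $\Omega_\pm$ and decay rates, uniformly in $u$ and $v_0$. The seed therefore need not overcome the Doppler width.

Let $iV$ be the 776 nm part of $M$, so that $\|V\|\le(\Omega_++\Omega_-)/2$. Below, $C$ denotes constants independent of $\Lambda$ and $\xi$. The identity $G-G^0=-G^0(iV+VGV)G^0$ gives

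$$
|G_{jl}-G^0_{jl}|\le C\,\|G^0\mathbf e_j\|\,\|G^0\mathbf e_l\| .
$$

After the scaling used in Section A, the $(d_0,b_0)$ block of $M$ is a fixed damping matrix plus $i$ times a Hermitian matrix. The eigenvalues of the latter are $\xi$ and $\xi-\xi_2$, where $\xi_2=-\Lambda\bar k/Kk_4$. Consequently

$$
\|G^0\mathbf e_1\|\le\frac{C}{g_p+|\xi|},\qquad \|G^0\mathbf e_4\|\le\frac{C}{g_p+|\xi|}+\frac{C}{g_p+|\xi-\xi_2|}.
$$

First, consider $\xi>\xi_2/2$, where $|G_{jl}-G_{jl}^0|\le C/(g_p+|\xi|)^2$. Write $M=i\Lambda\mathcal N+M_1(\xi)$. Here $M_1$ is banded and independent of $\Lambda$, while $\mathcal N$ has integer eigenvalues and its kernel is spanned by the three resonant amplitudes.

For a source $f=\mathbf e_j$, let $c$ solve the projected equations. The residual $r=f-M_1c$ has finitely many components and is orthogonal to the kernel. Hence $M[c+(i\Lambda\mathcal N)^{-1}r]=f+O(1/\Lambda)$, and $\|G\|\le1/\gamma_d$ gives $Gf=c+O(1/\Lambda)$ at each $\xi$. The same argument applies to $G^0$. By dominated convergence, the integral of the absolute error over this range tends to zero.

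Next, consider $\xi<\xi_2/2$. Here $\int\|G^0\mathbf e_1\|^2d\xi=O(1/\Lambda)$, so the 11 and 41 elements of $G-G^0$ contribute nothing in the limit, by the Cauchy-Schwarz inequality.

The 44 element equals $-(VG^0\mathbf e_4)^TG\,(VG^0\mathbf e_4)$. The vector $VG^0\mathbf e_4$ involves only $p_0$ and $p_1$, which at $\xi_2$ are detuned by $-0.52\Lambda$ and $-0.56\Lambda$. Since $G=(1-iGV)G^0$, this element is $O(1/\Lambda)$ at fixed $\xi-\xi_2$, and dominated convergence applies again. The projected expressions for $G-G^0$ fall as $\xi^{-2}$, so their integrals over this range also vanish.

The Gaussian weight in Eq. (2) never exceeds unity, so the convergence is uniform as claimed.

### C. Conversion with the backward beam

The zeros of $h$ are the roots of the cubic $(s+g_+)(s-g_-)h(s)$. For $y_\pm=0$ these lie at $-g_p$, $-g_+$ and $+g_-$. No root can cross the imaginary axis as the fields increase, because $\mathrm{Re}\,h>0$ there. For $R>0$ there is thus exactly one root in the right half-plane. It is real, and we denote it by $x>g_-$.

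Put $\beta=y_+/(x+g_+)$. Using $h(x)=0$ to eliminate $y_-$, we find

$$
h'(x)=2(1+\mu),\qquad \mu=\frac{g_p+g_-+\beta^2(g_++g_-)}{2(x-g_-)} .
$$

Now let $u\to\infty$ at fixed optical depth. Equation (6) gives $S_{44}^0\to1$. A partial fraction $1/(s-s_j)$ averages to $+1$ if $\mathrm{Re}\,s_j<0$, and to $-1$ if $\mathrm{Re}\,s_j>0$. Each average in Eq. (9) is therefore the sum of all its residues minus twice the residue at $x$. The three sums are 1, 0 and 0, so

$$
\boxed{\,S_{11}=\frac{\mu}{1+\mu},\qquad S_{41}=-\frac{i\sqrt w\,\beta}{1+\mu},\qquad S_{44}=1+\frac{w\beta^2}{1+\mu}.\,}\tag{10}
$$

This is the main result. The parametric coupling is non-zero for every $R>0$ and does not contain the Doppler width. Comparison with Eq. (3) shows that the enhancement due to the backward beam grows at least as $u^4$. For very weak reflection $x-g_-\propto R$, so $S_{41}\propto R$, as expected when one backward photon is absorbed and re-emitted.

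The mechanism is clearest when the decay rates are negligible. The quantities averaged in $S_{11}$ and $S_{41}$ then become

$$
\frac{-i\xi}{\xi^2+x^2}\quad\text{and}\quad\frac{-i\sqrt w\,y_+}{\xi^2+x^2},\qquad x^2=y_+^2\Big(\frac R{R_c}-1\Big),\qquad R_c=\frac q{\bar k}=4.1\% .
$$

Below $R_c$ the denominator changes sign. Two velocity groups absorb the 780 nm light, and the blue polarization integrates to zero. Above $R_c$ no group absorbs, the 780 nm dispersion integrates to zero, and all groups radiate blue light in phase.

To find the efficiency, put $A=\alpha_1S_{11}/2$, $B=\alpha_4S_{44}/2$, $\kappa=\sqrt{\alpha_1\alpha_4}|S_{41}|/2$ and $\zeta^2=\kappa^2-(A-B)^2/4$. Equation (2) reads $a_1'=-Aa_1+i\kappa a_4$ and $a_4'=-Ba_4+i\kappa a_1$, so

$$
\eta=\kappa^2e^{-(A+B)L}\,\frac{\sin^2\zeta L}{\zeta^2}.
$$

The optimum length and efficiency are given by

$$
\tan\zeta L=\frac{2\zeta}{A+B},\qquad \eta=\frac{\kappa^2}{\kappa^2+AB}\,e^{-(A+B)L}.\tag{11}
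$$

These expressions also hold for imaginary $\zeta$.

When the Rabi frequencies dominate the decay rates and $R>R_c$, we have $\mu\to0$. Choosing $R=(1+w)R_c=6.1\%$ makes $w\beta^2=1$, so that $A=0$, $B=\alpha_4$ and $\kappa=5.715\alpha_4$. Equation (11) then gives

$$
\alpha_4L=0.2605,\qquad \alpha_1L=34,\qquad \eta=77\% .
$$

Since $\eta$ is continuous in $S$, there are finite Rabi frequencies for which the full system (1) comes arbitrarily close to this value for all sufficiently large Doppler widths. With the same forward beams and no mirror, Eq. (5) forces $\eta\to0$ at every tuning and density.

The remaining loss is blue light absorption, and it too can be suppressed. Detune the intermediate level so that $g_p\to g_p+i\delta$. The root-counting argument and Eq. (10) still hold, now with complex $x$. For negligible decay, $x=x'-i\delta/2$ with $x'^2=y_-^2-y_+^2-\delta^2/4>0$. Choosing $\delta=2\sqrt w\,y_+$ and writing $\sigma=\sqrt w\,y_+/x'$ gives

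$$
S_{11}=i\sigma,\qquad S_{41}=-i\sigma,\qquad S_{44}=1+\frac{\sigma^2}{1-i\sigma}.
$$

The coupling can now be made arbitrarily large while $\mathrm{Re}\,S_{44}<2$. If the phase mismatch due to $\mathrm{Im}\,S_{11}$ and $\mathrm{Im}\,S_{44}$ is compensated externally, Eq. (11) applies with $A=0$ and $B<\alpha_4$. Then $\eta\to1$ as $\sigma\to\infty$.

### D. Estimates for a Rb cell

A real Rb cell does not reach these limits. Making the 780 nm loss negligible would require $k_1x/2\pi$ of several GHz, which exceeds the Doppler width. We therefore evaluate Eq. (9) with the natural linewidths and $u=250$ m/s, for which $k_1u/2\pi=320$ MHz. We take $\omega_s=\Lambda$, so that $v_0=0$.

As in other treatments of thermal vapours [20], partial fractions reduce the averages to error functions. In our examples all three zeros $s_j$ of $h$ are real. With

$$
\beta_j=\frac{y_+}{s_j+g_+},\qquad E_j=-\frac{\mathrm{sgn}(s_j)}{h'(s_j)}\,e^{s_j^2/u^2}\,\mathrm{erfc}\frac{|s_j|}{u},
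$$

Eq. (9) becomes

$$
S_{11}=\sum_jE_j,\qquad S_{41}=i\sqrt w\sum_j\beta_jE_j,\qquad S_{44}=S'-w\sum_j\beta_j^2E_j .\tag{12}
$$

Here $S'\approx(1-w)\exp(-\xi_2^2/u^2)$ is the absorption by the other Autler-Townes component. Its dispersion accumulates less than 0.1 rad over the cell and is omitted.

**Table 1.** Values of Eqs. (11) and (12) for $\Lambda=10\,\Omega_+$. The last two rows refer to blocking the backward beam with everything else unchanged.

| | (i) | (ii) | (iii) |
|---|---|---|---|
| $\Omega_+/2\pi$ (MHz) | 20 | 100 | 400 |
| Intensity at 776 nm (W/cm²) | 0.49 | 12 | 195 |
| Intensity at 5.23 μm (W/cm²) | 0.32 | 8.1 | 130 |
| $R$ | 1 | 0.5 | 0.2 |
| $k_1s_j/2\pi$ (MHz) | 26.80, −23.05, −0.554 | 86.81, −82.73, −0.880 | 201.77, −196.53, −2.038 |
| $S_{11}$ | 0.184 | 0.0494 | 0.0190 |
| $iS_{41}$ | 0.0934 | 0.140 | 0.183 |
| $S_{44}$ | 0.96 | 0.56 | 0.60 |
| Optimum $\alpha_1L$ | 36 | 93 | 123 |
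| **Efficiency $\eta$** | **0.15%** | **3.5%** | **17%** |
| Bound (4) for $R=0$ | 1.0×10⁻⁷ | 6.5×10⁻⁵ | 4.2×10⁻³ |
| Ratio of $\eta$ to bound (4) | 1.5×10⁴ | 530 | 42 |

The entries for $\eta$ are of leading order in $1/\Lambda$. They assume that light shifts, of order $\Omega_+^2/8\Lambda$, are offset by retuning the lasers. The largest remaining correction is the contribution of the other Autler-Townes component to $S_{41}$. It has relative size $x/|\xi_2|\le0.26$ and is mostly in quadrature. We therefore expect an accuracy of about 20%, although this is an estimate and not a bound. Laser linewidths, transit-time broadening and imperfect optical pumping are not included, and would reduce $\eta$.

Case (i) uses about the 776 nm intensity of [9], with a 4 mW seed in the same 1.2 mm beam. The enhancement exceeds 10⁴, compared with the three- to six-fold effects reported there. Equation (3) further shows that the forward beams alone cannot exceed $\eta=3.2\times10^{-5}$ at this optical depth, however they are tuned or phase matched. The backward beam beats that limit by a factor of about 50.

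Case (iii) uses the 776 nm intensity of [3] and converts a seven times larger fraction of the 780 nm photons. Since $\alpha_1/N=4.9\times10^{-11}$ cm², it requires $NL=2.5\times10^{12}$ cm⁻², roughly fifty times less than in that experiment.

These comparisons have two limitations. First, the experiments [3, 9] used a saturating 780 nm pump and mid-IR light generated by the vapour, and saturation partly lifts the cancellation between velocity groups [11]. Our results concern a weak input and an external seed. They predict a higher converted fraction, not a higher absolute blue power, and they do not replace the ASE explanation of the observations in [9]. Second, in cases (ii) and (iii) the bounds do not exclude a comparable efficiency from retuned co-propagating beams. For the actual Rb linewidths, they do not exclude it in a much denser cell either.

## 4. CONCLUSION

We have shown that velocity insensitive two-photon excitation can enhance forward parametric wave mixing coherently, with no population inversion.

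With co-propagating beams, seeded conversion of weak 780 nm light vanishes in the limit of large Doppler width for every tuning and density. A backward 776 nm beam tuned to the second seed-dressed component of the 5D level makes the efficiency independent of the Doppler width.

For negligible natural linewidths the effect sets in at 4.1% back-reflection. It gives 77% conversion at 6.1%, and approaches complete conversion with detuning and phase compensation.

For a real Rb cell we estimate an enhancement above 10⁴ at milliwatt powers and an efficiency of 17% at the intensities of focused beams. Both predictions can be tested in a sapphire-window cell by blocking the backward beam.

## References

1. A. S. Zibrov, M. D. Lukin, L. Hollberg, and M. O. Scully, "Efficient frequency up-conversion in resonant coherent media", Phys. Rev. A **65**, 051801 (2002).
2. A. M. Akulshin, R. J. McLean, A. I. Sidorov, and P. Hannaford, "Coherent and collimated blue light generated by four-wave mixing in Rb vapour", Opt. Express **17**, 22861 (2009).
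3. A. Vernier, S. Franke-Arnold, E. Riis, and A. S. Arnold, "Enhanced frequency up-conversion in Rb vapor", Opt. Express **18**, 17020 (2010).
4. R. F. Offer, J. W. C. Conway, E. Riis, S. Franke-Arnold, and A. S. Arnold, "Cavity-enhanced frequency up-conversion in rubidium vapour", Opt. Lett. **41**, 2177 (2016).
5. E. Brekke and S. Potier, "Optical cavity for enhanced parametric four-wave mixing in rubidium", Appl. Opt. **56**, 46 (2017).
6. H. Krelman, O. Nefesh, and L. Stern, "Nonlinear frequency translation in micromachined Rb vapor cells", arXiv:2605.01997 (2026).
7. C.-Y. Cheng et al., "Efficient frequency conversion based on resonant four-wave mixing", arXiv:2012.08070 (2020).
8. L.-C. Chen et al., "High-efficiency telecom frequency conversion via a diamond-type atomic ensemble", arXiv:2506.03957 (2025).
9. A. M. Akulshin, D. Budker, and R. J. McLean, "Parametric wave mixing enhanced by velocity insensitive two-photon excitation in Rb vapour", arXiv:1701.06015 (2017).
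10. A. M. Akulshin, N. Rahaman, S. A. Suslov, and R. J. McLean, "Amplified spontaneous emission at 5.23 μm in two-photon excited Rb vapour", arXiv:1701.00232 (2017).
11. A. K. Popov, "Interference at quantum transitions: lasing without inversion and resonant four-wave mixing in strong fields at Doppler-broadened transitions", arXiv:quant-ph/0005118 (2000).
12. Z. Zuo, J. Sun, X. Liu, L.-A. Wu, and P. Fu, "Two-photon resonant four-wave mixing in a dressed atomic system: Polarization interference in a Doppler-broadened system", Phys. Rev. A **75**, 023805 (2007).
13. A. Kocharyan, S. J. Ashby, and M. Khanbekyan, "Coherent Doppler-induced spectral reshaping of collimated blue light in rubidium", arXiv:2612.21509 (2026).
14. C. Cohen-Tannoudji, F. Hoffbeck, and S. Reynaud, "Compensating Doppler broadening with light-shifts", Opt. Commun. **27**, 71 (1978).
15. A. K. Popov and A. S. Bayev, "Enhanced four-wave mixing via elimination of inhomogeneous broadening by coherent driving of quantum transition with control fields", arXiv:quant-ph/0005089 (2000).
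16. S. Shepherd, D. J. Fulton, and M. H. Dunn, "Wavelength dependence of coherently induced transparency in a Doppler-broadened cascade medium", Phys. Rev. A **54**, 5394 (1996).
17. S. Stenholm and W. E. Lamb, Jr., "Semiclassical theory of a high-intensity laser", Phys. Rev. **181**, 618 (1969).
18. M. S. Safronova and U. I. Safronova, "Critically evaluated theoretical energies, lifetimes, hyperfine constants, and multipole polarizabilities in ⁸⁷Rb", Phys. Rev. A **83**, 052508 (2011).
19. C. D. Herold et al., "Precision measurement of transition matrix elements via light shift cancellation", Phys. Rev. Lett. **109**, 243003 (2012).
20. M. Parniak and W. Wasilewski, "Interference and nonlinear properties of four-wave-mixing resonances in thermal vapor: Analytical results and experimental verification", Phys. Rev. A **91**, 023418 (2015).
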